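\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\newenvironment{definition}{\begin{defn}\upshape}{\end{defn}}
\newenvironment{notation}{\begin{notn}\upshape}{\end{notn}}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hspace{\stretch{1}}$\square$\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\om}{\omega}
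\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\forces}{\Vdash}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\cell}[2]{\langle #1\rangle_{#2}}

\numberwithin{equation}{section}

\title{Compact null sets and the consistent measurability of algebraic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\insert\footins{\footnotesize{MSC codes: Primary 28A05, 03E35 Secondary 03E17, 28A78}}
\insert\footins{\footnotesize{Key Words: algebraic sum, non-measurable union, compact null set, packing dimension, tree forcing, reflection}}

\begin{abstract}
The \emph{algebraic sum} $C+A$ of two sets of reals is the union of the translates of $C$ by the elements of $A$. Given a non-empty Lebesgue null set $C$, can one always choose $A$ so that $C+A$ is non-measurable? Kuznetsova proved this from Martin's Axiom, and for certain sets, such as the middle-thirds Cantor set, it is a theorem of $ZFC$.

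We show that the problem is independent of $ZFC$, even for compact sets. We construct a non-empty compact null set $K\su\RR$ such that, consistently, $K+A$ is Lebesgue measurable for every $A\su\RR$. In the same model a Steinhaus type theorem holds for arbitrary sets: a single $F_\sigma$ null set meets $B-A$ whenever $A$ and $B$ have positive outer measure.
\end{abstract}

\section{Introduction}

\subsection{Non-measurable sums and unions}

For $C,A\su\RR$ put $C+A=\{c+a: c\in C,\ a\in A\}$. Throughout, `null' and `measurable' refer to Lebesgue measure $\lambda$. It has long been known that addition does not respect measurability.

\begin{theorem}[Sierpi\'nski \cite{Si}]
There are two null sets whose sum is non-measurable.
\end{theorem}

Such examples can be found inside every set that is large enough to contain one.

\begin{theorem}[Ciesielski-Fejzi\'c-Freiling \cite{CFF}]
If $C+C$ is not null, then $A+A$ is non-measurable for some $A\su C$.
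\end{theorem}

See Kysiak \cite{Ky} for more results of this kind. If $C$ is null then $C+A$ is a union of null sets, and the basic result on such unions is the following.

\begin{theorem}[Brzuchowski-Cicho\'n-Grzegorek-Ryll-Nardzewski \cite{BCGR}]
\label{t:poles}
Suppose that a family of null sets has non-null union and that every point lies in only finitely many of its members. Then some subfamily has non-measurable union.
\end{theorem}

Fremlin \cite{Fr} showed that $ZFC$ does not prove this with `countably many' in place of `finitely many'.

\subsection{Sums with a prescribed null set}

In the first two theorems above both summands are at our disposal. The situation is much less clear if one of them is given. In other words, we ask if the conclusion of Theorem \ref{t:poles} holds for the family of all translates of a null set.

\begin{problem}
\label{p:null}
Let $C\su\RR$ be a non-empty null set. Is there an $A\su\RR$ such that $C+A$ is non-measurable?
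\end{problem}

\begin{problem}
\label{p:compact}
Is this true at least when $C$ is compact?
\end{problem}

Positive answers are known for special sets, and under special axioms.

\begin{theorem}[Cicho\'n-Morayne-Ra\l owski-Ryll-Nardzewski-\.Zeberski \cite{CMRRZ}]
If $C$ is the middle-thirds Cantor set, then $C+A$ is non-measurable for some $A\su C$.
\end{theorem}

\begin{theorem}[Kuznetsova \cite{Ku}]
Martin's Axiom implies a positive answer to Problem \ref{p:null}, and to its analogue in locally compact groups.
\end{theorem}

Kuznetsova deduced that, under Martin's Axiom, every measurable homomorphism from a locally compact group to a topological group is continuous. Banakh \cite{Ban} later proved this consequence in $ZFC$. As far as we know, it has remained open whether Problems \ref{p:null} and \ref{p:compact} themselves have a positive answer in $ZFC$.

We recall the standard construction on the line, since it shows what a counterexample has to look like.

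\begin{claim}
\label{c:standard}
Let $C\neq\emptyset$, and assume that $C+T$ has inner measure zero whenever $|T|<\mathfrak{c}$. Then $C+A$ is non-measurable for some $A$.
\end{claim}

\begin{proof}
Fix $c\in C$ and list the compact sets of positive measure as $\{H_\alpha:\alpha<\mathfrak{c}\}$. The assumption also holds for $-C$, so we can recursively choose
\[
x_\alpha\in H_\alpha\sm(C+\{a_\beta:\beta<\alpha\}),\qquad
a_\alpha\in (H_\alpha-c)\sm(\{x_\beta:\beta\le\alpha\}-C).
\]
Let $A=\{a_\alpha:\alpha<\mathfrak{c}\}$. Then $H_\alpha$ contains both $c+a_\alpha\in C+A$ and $x_\alpha\notin C+A$, for every $\alpha$.
\end{proof}

Under the Continuum Hypothesis every null set satisfies the assumption of the claim. For sets of small dimension no extra axiom is needed. The next result builds on work of Darji and Keleti \cite{DK}.

\begin{theorem}[Elekes-Stepr\=ans {\cite[Theorem 2.1]{ES}}]
\label{t:ES}
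If $C\su\RR$ is a Cantor set of packing dimension less than $1$ and $|T|<\mathfrak{c}$, then $C+T$ has inner measure zero.
\end{theorem}

So Problem \ref{p:compact} has a positive answer for such sets. Our main result, proved as Theorem \ref{t:main2} below, is that in general the answer can be negative.

\begin{theorem}[Main Theorem]
\label{t:main}
There is a non-empty compact null set $K\su\RR$ for which the statement `$K+A$ is measurable for every $A\su\RR$' is consistent with $ZFC$.
\end{theorem}

The set $K$ is produced by a recursive procedure, so it has the same code in every model. In view of Claim \ref{c:standard} we obtain the following.

\begin{corollary}
Problems \ref{p:null} and \ref{p:compact} are both independent of $ZFC$.
\end{corollary}

For each $x$, the set of those $a$ with $x\in K+a$ is compact. Hence the Main Theorem also shows that `finite' cannot be relaxed to `compact' in Theorem \ref{t:poles}. Here is one more consequence.

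\begin{corollary}
It is consistent with $ZFC$ that there is an $F_\sigma$ null set which meets $B-A$ for any two non-null sets $A,B\su\RR$.
\end{corollary}

\begin{proof}
We check that $K+\QQ$ works in the model of Theorem \ref{t:main}. The set $K+A$ is measurable and contains a translate of $A$, so it has positive measure. Thus $K+\QQ+A$ is co-null, and therefore meets $B$.
\end{proof}

We close the introduction by describing the method and its sources. The two ideas behind the proof come from the paper of Elekes and Stepr\=ans \cite{ES}.

The first is that the covering properties of a compact set depend on which finite tuples fit into its translates. Theorem \ref{t:ES} holds because, for large $N$, most $N$-tuples fit into no translate. We arrange the opposite, in a strong form: at every scale essentially all short tuples fit, even if the translation has to be taken from a short prescribed list. This is a quantitative relative of the property of the Erd\H os-Kakutani set \cite{EK} that was used in \cite{ES0} to cover the line by few translates.

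The second is to force with trees that branch so richly that a new real can be steered into a translate of the compact set by a suitable old real, and then to reflect an arbitrary set to an intermediate model. In \cite{ES}, which follows Bartoszy\'nski \cite{Ba} in this respect, this is done for the generic real and for category. We need it for almost every real added by the whole iteration, and for measure. Our poset is a tree creature forcing in the sense of \cite{RS}. Its norm is the usual one for adding a slalom, see e.g.\ \cite{KM}, and the fusion technique goes back to \cite{BL}.

Steering a real into a translate requires a little more room than the set $A$ is known to provide. To gain this room we make $K$ much thicker as one moves to the right. We also make sure that, at each scale, one can move to the right inside $K$ by one of four fixed steps.

\section{The $ZFC$ part: Construction of the compact set}

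We identify the cyclic group $\ZZ_m$ with $\{0,\dots,m-1\}$. The digits of $K$ will be built from the sets given by the next lemma.

\begin{lemma}
\label{l:random}
Let $w\ge1$, $m\ge3$ and $L\ge 3w^3\ln m$ be integers. Then there is an $E\su\ZZ_m$ with $|E|\le 2m/L^2$ and the following property. For every $B\su\ZZ_m$ with $|B|=L^{3w}$ there is a $Z\su\ZZ_m$ with $|Z|\le L^{12w}$ such that every $Y\su\ZZ_m\sm Z$ with $|Y|\le w$ is contained in $b+E$ for some $b\in B$.
\end{lemma}

\begin{proof}
Write $r=L^{3w}$. Put each element of $\ZZ_m$ into $E$ independently with probability $L^{-2}$. By Markov's inequality, $|E|\le2m/L^2$ with probability at least $1/2$.

Call $(B,Y_1,\dots,Y_r)$ a \emph{configuration} if $|B|=r$, $1\le|Y_i|\le w$ for all $i$, and the sets $Y_i-B$ are pairwise disjoint. Call it \emph{bad} if $Y_i-b\not\su E$ for all $i$ and all $b\in B$.

Fix a configuration. The sets $Y_i-b$ and $Y_i-b'$ can only meet if $b'-b\in Y_i-Y_i$. So for each $i$ we can greedily pick at least $r/w^2$ elements $b\in B$ for which the sets $Y_i-b$ are pairwise disjoint. Altogether this gives at least $r^2/w^2$ pairwise disjoint sets, each contained in $E$ with probability at least $L^{-2w}$. Hence the configuration is bad with probability at most
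\[
\exp(-L^{-2w}r^2/w^2)=\exp(-rL^w/w^2)\le m^{-3rw}.
\]
There are at most $m^{r+rw}\le m^{2rw}$ configurations, and $m^{-rw}<1/2$. Therefore we can fix an $E$ of the required size for which no configuration is bad.

Now let $|B|=r$. Consider the non-empty sets $Y$ of size at most $w$ that are contained in no $b+E$ with $b\in B$. Take a maximal family $Y_1,\dots,Y_t$ of such sets for which the sets $Y_i-B$ are pairwise disjoint. Then $t<r$, so $Z=\bigcup_i(Y_i-B+B)$ has at most $wr^3\le r^4$ elements. If $Y\cap Z=\emptyset$ then $Y-B$ misses every $Y_i-B$. So maximality shows that $Z$ works.
\end{proof}

Next we choose the parameters, by recursion on $n\in\om$. Suppose that the bases $m_i$ $(i<n)$ have been chosen. Let
\[
M_n=\prod_{i<n}m_i,\qquad w_n=2^{(n+1)M_n}.
\]
For a power of two $\ell_n$, to be specified in a moment, put
\[
L_{n,j}=\ell_n^{(4w_n)^{M_n-1-j}}\quad(0\le j<M_n),\qquad
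R_n=L_{n,0}^{12w_n},\qquad m_n=R_n^{n+5}.
\]
Since $\ln m_n$ is a constant multiple of $\ln\ell_n$, we may let $\ell_n$ be the least power of two greater than $1$ for which
\begin{equation}
\label{e:ell}
\ell_n\ge 2^{n+8}M_n^3\quad\textrm{and}\quad \ell_n\ge 3w_n^3\ln m_n.
\end{equation}
All the $L_{n,j}$ and $m_n$ are powers of two. We will use that
\begin{equation}
\label{e:par}
L_{n,j}\ge\ell_n,\qquad L_{n,j-1}=L_{n,j}^{4w_n},\qquad
R_n\ge 2^{M_n+1}\ge 4M_n,\qquad \sum_{i<n}m_i\le M_n .
\end{equation}
For $j<M_n$ let $E_{n,j}\su\ZZ_{m_n}$ be the lexicographically first set that satisfies Lemma \ref{l:random} with $w=w_n$, $m=m_n$ and $L=L_{n,j}$. Finally, let
\[
\Delta_n=\{-1,\ 2,\ L_{n,0}-1,\ L_{n,0},\ L_{n,0}+1\}.
\]

\begin{lemma}
\label{l:digits}
For every $n$ there are sets $D_{n,0}\su D_{n,1}\su\dots\su D_{n,M_n-1}\su\ZZ_{m_n}$ such that for all $j<M_n$
\begin{enumerate}[(1)]
\item\label{i:contains} $E_{n,j}\cup(E_{n,j}-1)\su D_{n,j}$,
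\item\label{i:size} $0<|D_{n,j}|\le16m_n/L_{n,j}$,
\item\label{i:step} for every $d\in D_{n,j}$ there is an $e\in\Delta_n$ such that the integers $d+e-1$, $d+e$ and $d+e+1$ (not reduced modulo $m_n$) belong to $D_{n,j}$, and such that $e\ge2$ if $d<m_n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$. Cut $[0,m)$ into consecutive blocks of $L_j$ integers. Let $D'_j$ consist of
\begin{itemize}
\item the blocks that meet $E_j\cup(E_j-1)$,
\item the last three elements of every block,
\item the integers in $[m-L_0,m)$.
\end{itemize}
Then $|D_j'|\le 4m/L_j+3m/L_j+L_0\le8m/L_j$.

We check (\ref{i:step}) for $d\in D_j'$. If $d\ge m-3$, take $e=-1$. If $m-L_0\le d<m-3$, take $e=2$. Now let $d<m-L_0$. If $d$ is not among the last three elements of its block, then the whole block lies in $D_j'$, and $e=2$ works. Otherwise translate the block of $d$ by $L_0$. As $L_j$ divides $L_0$, the result is again a block. Its last three elements are $d+e-1,d+e,d+e+1$ for some $e\in\{L_0-1,L_0,L_0+1\}$.

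The sets $D_j=\bigcup_{i\le j}D_i'$ are as required, since $L_{i-1}\ge2L_i$.
\end{proof}

\begin{definition}
\label{d:K}
The only \emph{$0$-admissible} number is $0$. The \emph{$(n+1)$-admissible} numbers are those of the form $jm_n+d$, where $j$ is $n$-admissible and $d\in D_{n,j}$. So every $n$-admissible number lies in $[0,M_n)$. Let
\[
K=\bigcap_{n\in\om}\ \bigcup\left\{\left[\frac{j}{M_n},\frac{j+1}{M_n}\right]: j\textrm{ is }n\textrm{-admissible}\right\}.
\]
\end{definition}

This is a decreasing intersection, so $K$ is a non-empty compact subset of $[0,1]$. By Lemma \ref{l:digits} (\ref{i:size}) we have $\lambda(K)\le16/\ell_n$ for every $n$, hence $K$ is null. K\"onig's lemma gives the following.

\begin{fact}
\label{f:branch}
For every $z\in K$ there are $n$-admissible numbers $z_n$ $(n\in\om)$ such that $z_n\le M_nz\le z_n+1$ and $z_{n+1}-m_nz_n\in D_{n,z_n}$ for all $n$.
\end{fact}

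\begin{notation}
For $x\in\RR$ write $\cell{x}{n}=\lfloor M_nx\rfloor$. The $n^{th}$ \emph{digit} of $x$ is
\[
x(n)=\cell{x}{n+1}-m_n\cell{x}{n}\in\ZZ_{m_n}.
\]
\end{notation}

Note that $x(n)\equiv\cell{x}{n+1}\pmod{m_n}$. Note also that $x\in K$ if $\cell{x}{n}$ is $n$-admissible for all large $n$.

\section{The consistency result}

\subsection{The forcing poset}

\begin{definition}
Let $\cS_n=\{S\su\ZZ_{m_n}:|S|\le R_n^{n+4}\}$, and let $k\ge0$ be real. A family $\cA\su\cS_n$ is \emph{$k$-fat} if every $t\su\ZZ_{m_n}$ with $|t|\le k$ is contained in a member of $\cA$.
\end{definition}

In particular, `$0$-fat' means `non-empty'. The next fact is obtained by taking unions of small sets.

\begin{fact}
\label{f:fat}
\begin{enumerate}[(1)]
\item\label{i:split} If a $k$-fat family is the union of $r$ subfamilies, then one of them is $k/r$-fat.
\item\label{i:above} If $\cA$ is $(k+k')$-fat and $|t|\le k$, then $\{S\in\cA:t\su S\}$ is $k'$-fat.
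\end{enumerate}
\end{fact}

\begin{notation}
By a \emph{tree} we mean a non-empty subset $T$ of $\bigcup_l\prod_{n<l}\cS_n$ that is closed under initial segments and has no maximal element. For $s\in T$ let $\suc_T(s)=\{S:s^\frown S\in T\}$, and let $T[s]$ be the set of nodes of $T$ comparable with $s$. We say that $T$ is \emph{$k$-fat at level $n$} if $\suc_T(s)$ is $k$-fat for every $s\in T$ of length $n$.
\end{notation}

By \eqref{e:par}, a tree has at most $2^{M_n}$ nodes of length $n$.

\begin{definition}
Let $\TT$ be the set of trees $T$ such that, for every $c\in\om$, $T$ is $R_n^c$-fat at level $n$ for all but finitely many $n$. We order $\TT$ by inclusion.
\end{definition}

The full tree belongs to $\TT$. If $s\in T\in\TT$ then $T[s]\in\TT$, and a finite union of conditions is a condition. The trees in a generic filter have a unique common branch, which we call the \emph{generic sequence}.

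In a decreasing sequence of trees each level is eventually constant. This gives the following.

\begin{fact}
\label{f:fusion}
Let $T_0\supset T_1\supset\dots$ be trees. Suppose that for every $c$ there is an $h$ such that all but finitely many of the $T_n$ are $R_i^c$-fat at every level $i\ge h$. Then $\bigcap_nT_n\in\TT$.
\end{fact}

\begin{definition}
A \emph{profile} is a function $f:\om\to[0,\infty)$ for which there is a $c$ with $f(n)\le R_n^c$ for all $n$. A tree is \emph{$f$-fat} if it is $f(n)$-fat at level $n$ for every $n$.
\end{definition}

\subsection{Properness and the iteration}

\begin{lemma}
\label{l:decide}
Let $f$ be a profile, let $T\in\TT$ be $f$-fat, and let $\dot a$ be a name for an element of the ground model. Then there are an $f$-fat $T'\le T$ and an $h$ such that $T'[s]$ decides $\dot a$ for every $s\in T'$ of length $h$.
\end{lemma}

\begin{proof}
Call $s\in T$ \emph{good} if there are a condition $T'\le T[s]$ and an $h$ such that $T'$ is $f(n)$-fat at every level $n\ge|s|$, and $T'[s']$ decides $\dot a$ for all $s'\in T'$ of length $h$. We have to show that the root is good. Suppose it is not, and let $T^*$ be the set of nodes of $T$ with no good initial segment.

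Let $s\in T^*$ have length $n$. The family $\{S:s^\frown S\textrm{ is good}\}$ is not $f(n)$-fat, as otherwise the union of the witnessing conditions would show that $s$ is good. So there is a $t$ with $|t|\le f(n)$ such that $s^\frown S\in T^*$ whenever $t\su S\in\suc_T(s)$. At least one such $S$ exists, since $T$ is $f$-fat. Moreover, if $\suc_T(s)$ is $(f(n)+k)$-fat, then $\suc_{T^*}(s)$ is $k$-fat by Fact \ref{f:fat} (\ref{i:above}). As $f$ is a profile, it follows that $T^*\in\TT$.

Let $T'\le T^*$ decide $\dot a$. Take $s\in T'$ so long that $T'$ is $f(n)$-fat at every level $n\ge|s|$. Then $T'[s]$ shows that $s$ is good, a contradiction.
\end{proof}

\begin{corollary}
$\TT$ is proper.
\end{corollary}

\begin{proof}
Let $\mathfrak{M}$ be a countable elementary submodel of a large $H(\theta)$ with $T_0,\TT\in\mathfrak{M}$. List the names for ordinals in $\mathfrak{M}$ as $\dot a_0,\dot a_1,\dots$, and put $f_0=0$. Suppose that $T_n\in\mathfrak{M}$ is $f_n$-fat. Lemma \ref{l:decide}, applied in $\mathfrak{M}$, gives an $f_n$-fat $T_{n+1}\le T_n$ forcing $\dot a_n$ into a finite subset of $\mathfrak{M}$. Choose a profile $f_{n+1}\ge f_n$ in $\mathfrak{M}$ such that $T_{n+1}$ is $f_{n+1}$-fat and $f_{n+1}(i)\ge R_i^n$ for all large $i$. By Fact \ref{f:fusion}, $\bigcap_nT_n$ is a condition, and it is $\mathfrak{M}$-generic.
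\end{proof}

Let $\PP_\delta$ $(\delta\le\om_2)$ be the countable support iteration of $\TT$, and let $\PP=\PP_{\om_2}$. For a condition $p$ we regard $p(0)$ as a tree of the ground model $V$. From now on $\dot S=(\dot S(n))_{n\in\om}$ names the generic sequence added at coordinate $0$.

\begin{definition}
A \emph{system} on $\delta$ is a family $\ff=(f_\gamma)_{\gamma\in F}$ of profiles, where $F=\mathrm{dom}(\ff)$ is a finite subset of $\delta$. A condition $p\in\PP_\delta$ is \emph{$\ff$-fat} if $p|\gamma$ forces that $p(\gamma)$ is $f_\gamma$-fat, for every $\gamma\in F$.
\end{definition}

\begin{lemma}
\label{l:bound}
Let $p\in\PP_\delta$ be $\ff$-fat, and let $\dot a$ be a $\PP_\delta$-name for an element of $V$. Then there are an $\ff$-fat $q\le p$ and a finite set $H$ such that $q\forces\dot a\in H$. If $\beta=\max\mathrm{dom}(\ff)$, we can also arrange that $q\forces\dot a=\dot a'$ for some $\PP_{\beta+1}$-name $\dot a'$.
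\end{lemma}

\begin{proof}
We use induction on $|\mathrm{dom}(\ff)|$, the case of the empty system being trivial. By density, there is a $\PP_{\beta+1}$-name $\dot r$ such that $p|(\beta+1)$ forces the following: $\dot r$ is a condition of $\PP_\delta$ below $p$ that decides $\dot a$, and $\dot r|(\beta+1)$ is in the generic filter. Let $\dot a'$ name the value that $\dot r$ decides.

Apply Lemma \ref{l:decide} in $V^{\PP_\beta}$ to $p(\beta)$ and $\dot r$. We get a name $\dot T$ for an $f_\beta$-fat condition below $p(\beta)$ that leaves only finitely many possible values for $\dot r$. The set of these values is an element of $V$, so the inductive hypothesis applies to its name and to $p|\beta$. We obtain an $\ff|\beta$-fat $q_0\le p|\beta$ and a finite set $H'\su\PP_\delta$ such that $q_0{}^\frown\dot T\forces\dot r\in H'$.

Let $q|(\beta+1)=q_0{}^\frown\dot T$. For $\gamma>\beta$ let $q(\gamma)$ be a name for $r(\gamma)$, where $r$ is the value of $\dot r$. As $H'$ is finite, $q$ has countable support. Moreover, $q\le p$, and $q$ forces that $\dot r$ is in the generic filter. Hence $q\forces\dot a=\dot a'$, and this leaves only finitely many values for $\dot a$.
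\end{proof}

\begin{corollary}
\label{c:raise}
Let $p\in\PP$ be $\ff$-fat and let $c\in\om$. Then there are an $\ff$-fat $q\le p$ and an $h$ such that, for every $\gamma\in\mathrm{dom}(\ff)$, $q|\gamma$ forces that $q(\gamma)$ is $R_i^c$-fat at every level $i\ge h$.
\end{corollary}

\begin{proof}
Go through the elements $\gamma$ of $\mathrm{dom}(\ff)$ in decreasing order. At $\gamma$, use Lemma \ref{l:bound} to strengthen $p|\gamma$ so as to bound the level from which on $p(\gamma)$ is $R_i^c$-fat. This does not change the coordinates from $\gamma$ on, so the bounds found earlier remain valid.
\end{proof}

\subsection{Steering a new real into a translate}

We first control a single digit. The price is recorded in the following notation. For a profile $f$ and $n\in\om$ let
\[
f^{[n]}(i)=
\begin{cases}
f(i) & \textrm{if } i<n,\\
f(n)/(2R_n) & \textrm{if } i=n,\\
f(i)/2^{m_n} & \textrm{if } i>n.
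\end{cases}
\]
For a system $\ff$ we define $\ff^{[n]}$ coordinatewise. In the next two lemmas $n\in\om$ and $E,B\su\ZZ_{m_n}$ are fixed, and $|B|\le R_n$.

\begin{lemma}
\label{l:onestep}
Let $T\in\TT$ be $f$-fat, and let $Z\su\ZZ_{m_n}$ satisfy $|Z|\le f(n)/2$. Suppose that $T$ forces that $\dot Y\su\ZZ_{m_n}$ and $|\dot Y|\le v$. Then there is a $Y\su\ZZ_{m_n}$ with $|Y|\le2^{M_n}v$ such that
\begin{enumerate}[(1)]
\item\label{i:possible} for every $y\in Y$, some condition below $T$ forces that $y\in\dot Y$ and that the $n^{th}$ term of the generic sequence contains $Z$,
\item\label{i:steer} for every $b\in B$ with $Y\su b+E$, some $f^{[n]}$-fat condition below $T$ forces $\dot Y\su b+E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:decide} we may assume that $\dot Y$ is decided above every node of some length $h>n$. There are at most $2^{m_n}$ possible values. So, using Fact \ref{f:fat} (\ref{i:split}), we can prune the levels $h-1,h-2,\dots,n+1$ in this order, each time keeping only successors above which the same value is decided. We get a condition $T_1\le T$ that is $f(i)$-fat at the levels $i\le n$ and $f^{[n]}(i)$-fat at the levels $i>n$. For every $s\in T_1$ of length $n+1$ there is a set $Y_s$ such that $T_1[s]\forces\dot Y=Y_s$.

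For $u\in T_1$ of length $n$ and $b\in B$ let
\[
\cA_{u,b}=\{S\in\suc_{T_1}(u):Y_{u^\frown S}\su b+E\}.
\]
If $\cA_{u,b}$ is not $f^{[n]}(n)$-fat, let $t_{u,b}$ be a set of size at most $f^{[n]}(n)$ that is contained in no member of it. Otherwise let $t_{u,b}=\emptyset$. The set $Z\cup\bigcup_{b\in B}t_{u,b}$ has at most $f(n)$ elements, so it is contained in some $S_u\in\suc_{T_1}(u)$. Put
\[
Y=\bigcup_u Y_{u^\frown S_u}.
\]
Then $|Y|\le2^{M_n}v$, and the conditions $T_1[u^\frown S_u]$ witness (\ref{i:possible}).

Suppose that $b\in B$ and $Y\su b+E$. For every $u$ we have $t_{u,b}\su S_u\in\cA_{u,b}$. By the choice of $t_{u,b}$, this means that $\cA_{u,b}$ is $f^{[n]}(n)$-fat. Shrinking each $\suc_{T_1}(u)$ to $\cA_{u,b}$ gives the condition required in (\ref{i:steer}).
\end{proof}

\begin{lemma}
\label{l:manysteps}
Let $p\in\PP_\delta$ be $\ff$-fat, where $0\in F=\mathrm{dom}(\ff)$, and let $Z\su\ZZ_{m_n}$ satisfy $|Z|\le f_0(n)/2$. Suppose that $p$ forces that $\dot Y\su\ZZ_{m_n}\sm\dot S(n)$ and $|\dot Y|\le v$. Then there is a $Y\su\ZZ_{m_n}\sm Z$ with $|Y|\le2^{|F|M_n}v$ and the following property. For every $b\in B$ with $Y\su b+E$, some $\ff^{[n]}$-fat $q\le p$ forces $\dot Y\su b+E$.
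\end{lemma}

\begin{proof}
We use induction on $|F|$. Let $\beta=\max F$. By Lemma \ref{l:bound} we may assume that $\dot Y$ is a $\PP_{\beta+1}$-name. Then the assumptions on $\dot Y$ are already forced by $p|(\beta+1)$.

If $\beta=0$, apply Lemma \ref{l:onestep} to $p(0)$. Since $\dot Y$ is forced to miss $\dot S(n)$, item (\ref{i:possible}) of that lemma gives $Y\cap Z=\emptyset$.

If $\beta>0$, apply Lemma \ref{l:onestep} in $V^{\PP_\beta}$ to $p(\beta)$, with the empty set in place of $Z$. This yields a $\PP_\beta$-name $\dot Y'$ for a set of size at most $2^{M_n}v$. By item (\ref{i:possible}), $p|\beta$ forces that $\dot Y'$ misses $\dot S(n)$. Let $Y$ be given by the inductive hypothesis for $p|\beta$ and $\dot Y'$.

Suppose that $b\in B$ and $Y\su b+E$. Then some $(\ff|\beta)^{[n]}$-fat $q_0\le p|\beta$ forces $\dot Y'\su b+E$. Let $q|\beta=q_0$, let $q(\beta)$ name the condition provided by item (\ref{i:steer}), and let $q$ agree with $p$ above $\beta$.
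\end{proof}

Now we control all the digits at once.

\begin{lemma}
\label{l:capture}
Let $l\in\om$, and let $j_n<M_n$ be given for $n\ge l$. Let $p\in\PP$, and let $\dot x$ be a name for a real. Suppose that, for every $n\ge l$, the tree $p(0)$ is $R_n^3$-fat at level $n$ and $p\forces\dot x(n)\notin\dot S(n)$. Then there are sets $B_n\su\ZZ_{m_n}$ $(n\ge l)$ with
\[
|B_n|\le M_nL_{n,j_n}^{3w_n}
\]
and the following property. If $a\in\RR$ and $a(n)\notin B_n$ for all $n\ge l$, then some $q\le p$ forces that $\dot x(n)\in a(n)+E_{n,j_n}$ for all $n\ge l$.
\end{lemma}

\begin{proof}
To certain sequences $t\in\prod_{l\le i<n}\ZZ_{m_i}$ we will assign a system $\ff_t$, an $\ff_t$-fat condition $p_t\le p$ and a set $B_t\su\ZZ_{m_n}$. The domain of $\ff_t$ will contain $0$ and have at most $n+1$ elements. We start with $p_\emptyset=p$. The system $\ff_\emptyset$ has domain $\{0\}$, and its profile is $0$ below $l$ and $R_i^3$ at each $i\ge l$.

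\emph{Stage $n$.} Suppose that $p_t$ and $\ff_t$ are defined. Let $B_t$ be the set of those $b\in\ZZ_{m_n}$ for which no $\ff_t^{[n]}$-fat condition below $p_t$ forces $\dot x(n)\in b+E_{n,j_n}$. For each $b\notin B_t$ we proceed as follows.
\begin{enumerate}[(i)]
\item
Take an $\ff_t^{[n]}$-fat condition below $p_t$ that forces $\dot x(n)\in b+E_{n,j_n}$.
\item
Add at most one new ordinal, with the zero profile, to the domain of $\ff_t^{[n]}$. It is chosen by the usual bookkeeping, so that along every infinite branch the domains exhaust the supports of all the conditions on that branch.
\item\label{i:raise}
Apply Corollary \ref{c:raise} with $c=n$, and call the resulting condition $p_{t^\frown b}$. At each level $i\ge h$, raise every profile of the system to $R_i^n$ if it is smaller than that. Call the resulting system $\ff_{t^\frown b}$.
\end{enumerate}

We claim that $|B_t|<L_{n,j_n}^{3w_n}$. The earlier stages have divided the value at $n$ of the profile at coordinate $0$ by at most $\prod_{i<n}2^{m_i}\le2^{M_n}$. So this value is still at least $R_n^3/2^{M_n}\ge2R_n$. Suppose that $B\su B_t$ has $L_{n,j_n}^{3w_n}$ elements, and let $Z$ be the set that Lemma \ref{l:random} provides for $E_{n,j_n}$ and $B$. Both $B$ and $Z$ have at most $R_n$ elements. So Lemma \ref{l:manysteps} applies to $p_t$ and $\dot Y=\{\dot x(n)\}$. It gives a set $Y$, disjoint from $Z$, with
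\[
|Y|\le2^{(n+1)M_n}=w_n.
\]
By the choice of $Z$ we have $Y\su b+E_{n,j_n}$ for some $b\in B$. But then $b\notin B_t$, a contradiction.

Let $B_n$ be the union of the sets $B_t$ defined at stage $n$. There are at most $M_n$ of them, so $B_n$ has the required size.

Suppose that $a(n)\notin B_n$ for all $n\ge l$. Then $p_n=p_{(a(l),\dots,a(n-1))}$ is defined for every $n\ge l$, and it suffices to find a lower bound of this decreasing sequence. Let $\gamma$ be in the support of some $p_n$. Then $\gamma$ belongs to the domain of the system at all large stages. After step (\ref{i:raise}) of such a stage $n$, the profile at $\gamma$ is at least $R_i^n$ at every level $i$ beyond some $h$. All later stages together divide its value at $i$ by at most
\[
2R_i\prod_{n'<i}2^{m_{n'}}\le 2R_i2^{M_i}\le R_i^2 .
\]
Hence the trees $p_n(\gamma)$ satisfy the assumption of Fact \ref{f:fusion}, as forced by any lower bound of the conditions $p_n|\gamma$. For every such $\gamma$ let $q(\gamma)$ name $\bigcap_np_n(\gamma)$, and let $q$ be trivial elsewhere. Induction on $\gamma$ shows that $q|\gamma$ is a condition below every $p_n|\gamma$. So $q$ is as required.
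\end{proof}

\subsection{The Main Lemma}

Let $\dot N$ name the set
\[
\{x\in\RR: x(n)\in\dot S(n)\textrm{ for infinitely many }n\}.
\]
Since $|\dot S(n)|/m_n\le1/R_n$, it is forced to be null by the Borel-Cantelli lemma.

The next lemma says that the outer measure of $K+A$ in the ground model becomes inner measure in the extension. Borel sets, including $K$, are reinterpreted in the extension, while $A$ stays the same set.

\begin{lemma}[Main Lemma]
\label{l:main}
For every $A\su[0,1)$ in $V$ there is a Borel set $\Phi\su[0,2)$ coded in $V$ such that
\begin{enumerate}[(1)]
\item\label{i:cover} $\PP$ forces that $[0,2)\sm(\Phi\cup\dot N)\su K+A$,
\item\label{i:null} $(K+A)\cap\Phi$ is null in $V$.
\end{enumerate}
\end{lemma}

We define $\Phi$ now, and verify its two properties separately. For $l\in\om$ let $\Sigma_l$ be the set of integers $\sigma\in[0,2M_l)$ for which there are a $p\in\PP$ and a name $\dot x$ for a real such that
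\begin{itemize}
\item $p(0)$ is $R_n^3$-fat at every level $n\ge l$,
\item $p$ forces that $\dot x\notin K+A$, that $\cell{\dot x}{l}=\sigma$, and that $\dot x(n)\notin\dot S(n)$ for all $n\ge l$.
\end{itemize}
We call $(p,\dot x)$ a \emph{witness} for $\sigma\in\Sigma_l$. Let
\[
\Phi=\{x\in[0,2):\cell{x}{l}\in\Sigma_l\textrm{ for all but finitely many }l\}.
\]

\subsubsection{The reals outside $\Phi\cup\dot N$ are covered}

Suppose that (\ref{i:cover}) fails, and let $p$ force that $\dot x\in[0,2)$ belongs to none of $\Phi$, $\dot N$ and $K+A$. After strengthening $p$ we can fix an $l_0$ such that, for all $n\ge l_0$, the tree $p(0)$ is $R_n^4$-fat at level $n$ and $p\forces\dot x(n)\notin\dot S(n)$. Let $\dot a$ name a pair $(l,\sigma)$ with $l\ge l_0$ and $\sigma=\cell{\dot x}{l}\notin\Sigma_l$.

Use Lemma \ref{l:bound} for a system with domain $\{0\}$, and then Lemma \ref{l:decide}. Keeping the fatness of $p(0)$ from level $l_0$ on, we may thus assume that there is an $h$ with the following property. For every $s\in p(0)$ of length $h$, the condition obtained from $p$ by replacing $p(0)$ with $p(0)[s]$ decides $\dot a$. Label $s$ by the decided pair $(l,\sigma)$. Increasing $h$, we may assume that $l\le h$ for all labels.

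We now move the labels towards the root. Suppose that the nodes of length $i$ are labelled by pairs $(l,\sigma)$ with $l_0\le l\le i$. If some label has $l=i$, we stop. Otherwise $i>l_0$, and the number of labels is at most
\[
\sum_{l<i}2M_l\le4M_{i-1}\le R_{i-1}.
\]
By Fact \ref{f:fat} (\ref{i:split}), every node of length $i-1$ has an $R_{i-1}^3$-fat family of successors with a common label. Give this label to the node, and delete its other successors together with their extensions.

The process stops at $i=l_0$ at the latest. We then have a pruned tree $T$ and a node $s\in T$ of some length $l$ whose label is of the form $(l,\sigma)$. The condition $T[s]$ is $R_n^3$-fat at every level $n\ge l$, and all its nodes of length $h$ carry the label $(l,\sigma)$. Replacing $p(0)$ with $T[s]$ gives a witness for $\sigma\in\Sigma_l$. This contradicts the choice of $\dot a$, and proves (\ref{i:cover}).

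\subsubsection{The set $\Phi$ almost misses $K+A$}

We work in $V$. Consider the triples $(l,\sigma,\tau)$ of integers with $\sigma\in\Sigma_l$ and $0\le\tau<M_l$. For each of them apply Lemma \ref{l:capture} to a fixed witness for $\sigma\in\Sigma_l$, with
\[
j_n=\tau M_n/M_l\qquad(n\ge l).
\]
Denote the resulting sets by $B_n^{l,\sigma,\tau}$. For $j<M_n$ let $B_{n,j}$ be the union of those $B_n^{l,\sigma,\tau}$ for which $l\le n$ and $\tau M_n/M_l=j$. Here $\tau$ is determined by $l$, so at most $\sum_{l\le n}2M_l\le4M_n$ triples contribute. Hence
\[
|B_{n,j}|\le4M_n^2L_{n,j}^{3w_n}.
\]

Let $W_n\su\ZZ_{m_n}$ be the union of the following sets:
\begin{enumerate}[(a)]
\item\label{i:Wa} $B_{n,j}+D_{n,j-1}+\{0,1\}$, for $1\le j<M_n$,
\item\label{i:Wb} $B_{n,j}+\{-3,-2,-1,0\}$, for $0\le j<M_n$,
\item\label{i:Wc} $\{0\}\cup[m_n-L_{n,0}-1,m_n)$.
\end{enumerate}
By Lemma \ref{l:digits} (\ref{i:size}) and \eqref{e:par}, each set in (\ref{i:Wa}) has size at most
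\[
4M_n^2L_{n,j}^{3w_n}\cdot\frac{32m_n}{L_{n,j}^{4w_n}}\le\frac{128M_n^2m_n}{\ell_n}.
\]
Each set in (\ref{i:Wb}) has size at most $16M_n^2L_{n,0}^{3w_n}\le16M_n^2m_n/\ell_n$, and the set in (\ref{i:Wc}) has size at most $m_n/\ell_n$. So \eqref{e:ell} gives $|W_n|\le2^{-n}m_n$.

For $h\le n$ let
\[
U_n^h=\{x\in[0,2):\cell{x}{i}\in\Sigma_i\textrm{ whenever }h\le i\le n\}.
\]
Whether $x\in U_n^h$ depends only on $\cell{x}{n}$. For fixed $h$ the sets $U_n^h\sm U_{n+1}^h$ are pairwise disjoint, so their measures have a finite sum. Also, $|\Delta_n|\le5$. By the Borel-Cantelli lemma, almost every $x\in[0,2)$ has the following two properties.
\begin{enumerate}[(A)]
\item\label{i:A} $x(n)\notin W_n$ for all large $n$.
\item\label{i:B} For every $h$ and all large $n$, we have $x+e/M_{n+1}\notin U_n^h\sm U_{n+1}^h$ for all $e\in\Delta_n$.
\end{enumerate}
Thus (\ref{i:null}) follows from the next claim.

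\begin{claim}
If $x\in\Phi$ satisfies (\ref{i:A}) and (\ref{i:B}), then $x\notin K+A$.
\end{claim}

\begin{proof}
Fix $h$ such that $x\in U_n^h$ for all $n\ge h$. Let $n$ be large and $e\in\Delta_n$. By (\ref{i:A}) and (\ref{i:Wc}) we have $0\le x(n)+e<m_n$, so $\cell{x+e/M_{n+1}}{n}=\cell{x}{n}$. Hence $x+e/M_{n+1}\in U_n^h$, and by (\ref{i:B}) this point is in $U_{n+1}^h$. We have shown that
\begin{equation}
\label{e:shift}
\cell{x}{n+1}+e\in\Sigma_{n+1}\quad\textrm{for all large $n$ and all }e\in\Delta_n.
\end{equation}

Suppose that $x=z+a$ with $z\in K$ and $a\in A$. Let the numbers $z_n$ be as in Fact \ref{f:branch}, and put $d_n=z_{n+1}-m_nz_n\in D_{n,z_n}$. For every $n$ we have
\begin{equation}
\label{e:carry}
\cell{x}{n}\in\cell{a}{n}+z_n+\{0,1\},
\end{equation}
and reducing this modulo $m_n$ at $n+1$ gives
\begin{equation}
\label{e:digit}
x(n)\in a(n)+d_n+\{0,1\}\quad\textrm{in }\ZZ_{m_n}.
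\end{equation}

Choose $l$ so large that \eqref{e:shift} holds for $n=l-1$ and $x(n)\notin W_n$ for all $n\ge l$. We can choose it so that, in addition, one of the following holds.

\emph{Case 1:} $d_{l-1}<m_{l-1}-3$.

\emph{Case 2:} $d_n\ge m_n-3$ for all $n\ge l$.

Apply Lemma \ref{l:digits} (\ref{i:step}) to $d_{l-1}\in D_{l-1,z_{l-1}}$ to get an $e\in\Delta_{l-1}$, and put
\[
\sigma=\cell{x}{l}+e,\qquad\tau=z_l+e-1,\qquad j_n=\tau M_n/M_l\quad(n\ge l).
\]
Then $\sigma\in\Sigma_l$, and the numbers $\tau$, $\tau+1$ and $\tau+2$ are $l$-admissible.

We check that $a(n)\notin B_{n,j_n}$ for all $n\ge l$. In Case 1 we have $e\ge2$, so
\[
j_n\ge(z_l+1)M_n/M_l>z_n,
\]
and therefore $d_n\in D_{n,j_n-1}$. If $a(n)$ were in $B_{n,j_n}$, then by \eqref{e:digit} the digit $x(n)$ would be in one of the sets (\ref{i:Wa}). In Case 2 it would be in one of the sets (\ref{i:Wb}). Both are impossible, as $x(n)\notin W_n$.

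In particular, $a(n)\notin B_n^{l,\sigma,\tau}$ for all $n\ge l$. Let $(p,\dot x)$ be the fixed witness for $\sigma\in\Sigma_l$. By Lemma \ref{l:capture}, some $q\le p$ forces that $\dot x(n)\in a(n)+E_{n,j_n}$ for all $n\ge l$.

Pass to an extension by a generic filter containing $q$. Let $x'$ be the value of $\dot x$, and let $y=x'-a$. For every $n$,
\[
\cell{y}{n}\in\cell{x'}{n}-\cell{a}{n}-\{0,1\}.
\]
Since $\cell{x'}{l}=\sigma$, this and \eqref{e:carry} give $\cell{y}{l}\in\{\tau,\tau+1,\tau+2\}$. So $\cell{y}{l}$ is $l$-admissible, and $\cell{y}{n}\ge j_n$ for all $n\ge l$. Suppose that $n\ge l$ and $\cell{y}{n}$ is $n$-admissible. By Lemma \ref{l:digits},
\[
y(n)\in x'(n)-a(n)-\{0,1\}\su E_{n,j_n}\cup(E_{n,j_n}-1)\su D_{n,j_n}\su D_{n,\cell{y}{n}},
\]
so $\cell{y}{n+1}$ is $(n+1)$-admissible. By induction we get $y\in K$, that is, $x'\in K+A$. But $p$ forces that $\dot x\notin K+A$, a contradiction.
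\end{proof}

The proof of the Main Lemma is now complete.

\subsection{Proof of the Main Theorem}

Let $V$ satisfy the Continuum Hypothesis, let $G\su\PP$ be generic, and write $V_\beta=V[G\cap\PP_\beta]$. We use the following standard facts about countable support iterations of proper posets of size continuum; see \cite{Sh}, \cite{Go} or \cite{BJ}.
\begin{itemize}
\item
$\PP$ is proper and has the $\aleph_2$-chain condition.
\item
For $\beta<\om_2$, the reals of $V_\beta$ are represented by a set of $\aleph_1$ many $\PP_\beta$-names.
\item
If $\beta\le\om_2$ has uncountable cofinality, every real of $V_\beta$ belongs to some $V_\alpha$ with $\alpha<\beta$.
\item
For $\beta<\om_2$, the model $V_{\om_2}$ is a generic extension of $V_\beta$ by the poset $\PP$ as defined in $V_\beta$.
\end{itemize}
The first three yield the usual reflection principle.

\begin{fact}
\label{f:reflect}
If $\varphi\in V_{\om_2}$ is a function from reals to reals, then $\varphi|V_\beta\in V_\beta$ for arbitrarily large $\beta<\om_2$.
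\end{fact}

Indeed, for each $\alpha<\om_2$ there is an $\alpha'<\om_2$ such that the values of $\varphi$ at the $\aleph_1$ many chosen $\PP_\alpha$-names have $\PP_{\alpha'}$-names. Any $\beta$ of cofinality $\om_1$ that is closed under $\alpha\mapsto\alpha'$ will do.

\begin{theorem}[Main Theorem]
\label{t:main2}
Let $K$ be the compact null set of Definition \ref{d:K}. In $V_{\om_2}$, the set $K+A$ is measurable for every $A\su\RR$.
\end{theorem}

\begin{proof}
Work in $V_{\om_2}$. Cutting $A$ into countably many pieces and translating them, we may assume that $A\su[0,1)$. Choose a Borel set $H$ with $K+A\su H\su[0,2)$ such that $H\sm(K+A)$ has inner measure zero. For each code of a compact set $C\su H$ of positive measure, pick $z_C\in K$ and $a_C\in A$ with $z_C+a_C\in C$.

By Fact \ref{f:reflect} there is a $\beta<\om_2$ such that $H$ is coded in $V_\beta$, and the restriction of $C\mapsto(z_C,a_C)$ to the codes in $V_\beta$ belongs to $V_\beta$. Let $A'\in V_\beta$ be the set of the $a_C$ for these codes. Then $A'\su A$. In $V_\beta$, the set $K+A'$ meets every compact subset of $H$ of positive measure.

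Apply Lemma \ref{l:main} to $A'$, with $V_\beta$ as the ground model. In $V_\beta$ the set $(K+A')\cap\Phi$ is null, so by the previous paragraph $H\cap\Phi$ is null. This is a statement about Borel codes, so it also holds in $V_{\om_2}$. There we have a null set $N$ such that
\[
H\sm(\Phi\cup N)\su K+A'\su K+A\su H.
\]
Hence $K+A$ differs from $H$ by a null set, and is therefore measurable.
\end{proof}

\section{Open problems}

We end with three questions that our method leaves open. By Claim \ref{c:standard} and Theorem \ref{t:ES}, a Cantor set with the property of the Main Theorem must have packing dimension $1$.

\begin{problem}
Is it consistent that some non-empty compact set $C$ of Hausdorff dimension less than $1$ has the property that $C+A$ is measurable for every $A$?
\end{problem}

\begin{problem}
Is it consistent that every non-discrete locally compact Polish group contains a non-empty compact set $C$ of Haar measure zero such that $CA$ is measurable for every $A$?
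\end{problem}

\begin{problem}
Is the conclusion of Theorem \ref{t:main2} consistent with $\mathfrak{c}>\aleph_2$?
\end{problem}

\end{document}
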